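\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Proj}{\mathrm{Proj}}\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Cart}{\mathrm{Cart}}\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Cf}{\mathrm{Cf}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alg}{\mathcal{A}\mathrm{lg}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
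\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}

\title{Algebra bundles and the algebraic K-theory of $ku$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that bundles of finite-dimensional algebras represent $K(ku)$, a form of elliptic cohomology. The point is to require local triviality of the group $K_0$ of the fibres, and not of their multiplication. Up to concordance and nilpotent ideals, the resulting 2-vector bundles, which are glued along Morita equivalences, have the same classifying space as those of Baas, Dundas and Rognes, which are glued along non-invertible matrices. If one divides by neither Morita equivalences nor nilpotent ideals, $K(ku)$ remains a direct summand. Moreover, every bundle of finitely generated free $ku$-modules over a compact manifold, for instance a non-torsion gerbe, is stably the fibrewise K-theory of a single bundle of algebras of finite rank.
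\end{abstract}

\tableofcontents

\section{Introduction}

Much of the interest in 2-vector bundles comes from the hope that they are related to elliptic cohomology as vector bundles are related to K-theory. Two definitions are in use. Kristel, Ludewig and Waldorf \cite{KLW1,KLW2}, following a proposal of Schreiber, glue bundles of finite-dimensional algebras along invertible bimodule bundles. This captures the examples that occur in geometry, such as Clifford bundles and bundle gerbes. Baas, Dundas and Rognes \cite{BDR} glue along matrices of vector bundles whose matrix of ranks has determinant $\pm1$. Such matrices are rarely invertible, but the resulting cohomology theory is known. It is the algebraic K-theory $K(ku)$ of connective complex K-theory \cite{BDRR}, which has telescopic complexity two at primes $p\geq5$ \cite{Au} and is therefore regarded as a form of elliptic cohomology. The introduction of \cite{KLW2} records that no direct relation between the two definitions was in sight.

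This article supplies that relation. The obstacle is the notion of local triviality. In \cite{KLW1} the multiplication of an algebra bundle is locally constant. Such bundles are too rigid: their fibrewise K-theory sees only gerbes on finite coverings (Proposition~\ref{prop:rigid}). One might instead allow any smoothly varying multiplication on a vector bundle; we then speak of an \emph{algebra family}. These are too flexible: the classifying space of the non-zero 2-vector bundles they define is contractible (Proposition~\ref{prop:flexible}).

We propose a condition in between. An algebra family is \emph{K-locally trivial} if it has, locally, projective modules whose classes form a basis of $K_0$ of every fibre. This holds for all algebra bundles, and for all families with fibres of finite global dimension. In such a family the indecomposable projective modules of a special fibre may decompose in nearby fibres, and they do so according to a matrix of determinant $\pm1$. The non-invertible transition matrices of \cite{BDR} thus reappear as decomposition matrices, while all gluing is done by Morita equivalences. We obtain the following results.
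\begin{enumerate}
\item[(1)] Up to concordance, K-locally trivial 2-vector bundles are the bundles of \cite{BDR} equipped with a bundle version of the Cartan matrix (Theorem~\ref{thm:class}).
\item[(2)] If one also identifies a bundle with its quotients by nilpotent ideals, one obtains exactly the classifying space of \cite{BDR}, in every rank. The associated spectrum is $K(ku)$. This is our main result, Theorem~\ref{thm:main}. A version in terms of generators and relations over a fixed manifold is Theorem~\ref{thm:groth}.
\item[(3)] The spectrum $K(ku)$ is a direct summand of the K-theory of K-locally trivial algebra families and their \emph{isomorphisms} (Theorem~\ref{thm:split}). Here no descent data, bimodules or nilpotent ideals enter the definition.
\item[(4)] Over a compact manifold, every bundle of finitely generated free $ku$-modules is, after adding a trivial bundle, the fibrewise K-theory of one globally defined algebra family (Theorem~\ref{thm:real}).
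\end{enumerate}

The last result contrasts with the classical fact that bundles of central simple algebras give only torsion twists of K-theory \cite{DK}. Non-torsion and higher twists are usually realized by infinite-dimensional algebras, as in \cite{DP}. Example~\ref{ex:sphere} describes a family of $13$-dimensional algebras over $S^3$ whose K-theory bundle has infinite order.

We should point out the limits of these results. Nilpotent ideals cannot be omitted from (2), because the Cartan matrix is a concordance invariant. As in \cite{BDR}, the passage from bundles to a cohomology theory is a group completion, so it involves the plus construction. We treat only ungraded complex algebras, and we do not discuss ring structures on spectra.

Several ingredients come from elsewhere. The identification of the K-theory of the bundles of \cite{BDR} with $K(ku)$ is due to Baas, Dundas, Richter and Rognes \cite{BDRR} and to Osorno \cite{Os}. Our use of triangular matrices in Section~\ref{sec:real} is in the spirit of \cite{BDRR}. The degeneration in Section~\ref{sec:rees} adapts the Rees algebra argument by which Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} compare finite flat commutative algebras with vector bundles. K-local triviality is an analogue of the notion of a K-fibration of $C^*$-algebras \cite{ENO}. A K-theory of the locally trivial bundles of \cite{KLW2} is studied by Huan \cite{Hu}.

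The article is organized as follows. Section~\ref{sec:families} sets up algebra families and their classifying spaces. Section~\ref{sec:class} contains the classification and the main result. Section~\ref{sec:real} is concerned with realizing given bundles of $ku$-modules, and Section~\ref{sec:other} with the two other notions of local triviality.

\section{The bicategory of algebra families}\label{sec:families}

All algebras are finite-dimensional, unital and associative over $\C$, and the zero algebra is allowed. Modules are right modules.

\subsection{Algebra families and projective bimodules}

\begin{definition}[Algebra family]
An \emph{algebra family} over a manifold is a smooth complex vector bundle $A$ of finite rank with a smooth multiplication that makes every fibre $A_x$ an algebra.
\end{definition}

We work over the category $\Cart$ of manifolds diffeomorphic to some $\R^d$, and pass to general manifolds by descent in Section~\ref{sec:spaces}. Let $A$ be an algebra family over $U\in\Cart$. We write $\Proj(A)$ for the category of direct summands of the free modules $A^N$. Its objects are vector bundles, and so is $\Hom_A(P,Q)$, with fibres $\Hom_{A_x}(P_x,Q_x)$.

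We call $P$ a \emph{generator} if each $P_x$ contains every indecomposable projective $A_x$-module as a summand. The evaluation $\Hom_A(P,A)\otimes P\to A$ is then surjective, so $P$ is a Morita equivalence between $\End_A(P)$ and $A$.

\begin{definition}[Bicategory of algebra families]
The objects of $\Mor(U)$ are the algebra families over $U$. The 1-morphisms $A\to B$ are the $C^\infty(U,\C)$-linear functors $\Proj(A)\to\Proj(B)$, or equivalently the $A$-$B$-bimodules that lie in $\Proj(B)$. The 2-morphisms are the intertwiners.
\end{definition}

The jumping of ranks discovered in \cite{KLW1} does not occur here, because $M\otimes_BN$ is a summand of $N^{\oplus k}$ whenever $M\in\Proj(B)$. Exterior tensor products also preserve projectivity. From now on we keep only the invertible 2-morphisms and regard $\Mor(U)$ as an $\infty$-category.

The direct sum of algebras is both a product and a coproduct in $\Mor(U)$. All categories below are formed from diagrams in $\Mor(U)$, possibly with additional linear data, and our constructions commute with direct sums. This provides the symmetric monoidal structures $\oplus$ that we use.

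We call the constant families $S=\C^n$ \emph{split}. A 1-morphism $F:\C^n\to\C^{n'}$ is an $n'\times n$ matrix $(F_{ij})$ of vector bundles. It is a faithful functor if and only if it has no zero column, and it preserves generators if and only if it has no zero row. It is \emph{weakly invertible} if its matrix of ranks lies in $\GL_n(\Z)$, and then it has both properties. Let $\cW(U)\subset\Mor(U)$ be the subcategory of split families and weakly invertible 1-morphisms. Let $G_n(U)$ be the monoidal groupoid of endomorphisms of $\C^n$ in $\cW(U)$.

\subsection{K-locally trivial families}

A 1-morphism $\varphi:\C^n\to A$ is a tuple $(P_1,\dots,P_n)$ in $\Proj(A)$.

\begin{definition}[Frame]
We call $\varphi$ a \emph{frame} if the classes $[P_{j,x}]$ form a basis of $K_0(A_x)$ for every $x$. An algebra family is \emph{K-locally trivial} if it has a frame in a neighbourhood of every point. The number $n$ is its \emph{rank}.
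\end{definition}

If $\varphi$ is a frame, then $P_1\oplus\dots\oplus P_n$ is a generator, since otherwise some coordinate of $K_0(A_x)$ would vanish on a basis.

At each point $x$ there is an evident candidate for a frame. Choose primitive idempotents $e_i\in A_x$, one for each isomorphism class of indecomposable projective modules. Extend them to smooth sections near $x$, and make these idempotent by holomorphic functional calculus. We write $\varphi^x=(e_1A,\dots,e_nA)$.

\begin{proposition}
Algebra bundles in the sense of \cite{KLW1} are K-locally trivial. So are algebra families all of whose fibres have finite global dimension.
\end{proposition}

\begin{proof}
The first claim is clear. For the second, consider $\varphi^x=(P_1,\dots,P_n)$. The ranks of the bundles $\Hom_A(P_i,P_j)$ form the Cartan matrix of $A_x$, which has determinant $\pm1$ \cite{Ei}. Hence the classes $[P_{j,y}]$ span a direct summand of rank $n$ of $K_0(A_y)$, for all $y$ near $x$. By \cite{Le}, the radical of $A_x$ lies in $[A_x,A_x]$. By semicontinuity, for $y$ near $x$,
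\[
\operatorname{rk}K_0(A_y)\leq\dim A_y/[A_y,A_y]\leq\dim A_x/[A_x,A_x]=n .
\]
So the summand is all of $K_0(A_y)$.
\end{proof}

\begin{example}[Rees families]\label{ex:rees}
Let $S=\C^n\to B$ be a unital, fibrewise injective homomorphism of algebra families over $U$. On sections, form the Rees algebra $S[t]+tB[t]\subset B[t]$. If $N$ is a complement of $S$ in $B$, this equals $S[t]\oplus tN[t]$, so it is free of finite rank over $C^\infty(U,\C)[t]$. Substituting a smooth function $\tau:U\to\R$ for $t$ gives an algebra family $B_\tau$ containing $S$. Its fibre is isomorphic to $B_x$ where $\tau(x)\neq0$, and it is the square-zero extension $S\ltimes(B_x/S)$ where $\tau(x)=0$. If $S\to B$ is a frame, then so is $S\to B_\tau$, because nilpotent ideals do not affect $K_0$.

For instance, let $B=\C\oplus M_2(\C)$, with $S$ spanned by $(1,E_{11})$ and $(0,E_{22})$. We obtain a K-locally trivial family over $\R$ that is semisimple except at the origin.
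\end{example}

\begin{definition}[Nilpotent quotient]
A 1-morphism $M:A\to B$ is a \emph{nilpotent quotient} if $M$ is a generator and $A\to\End_B(M)$ is fibrewise surjective with nilpotent kernel.
\end{definition}

Equivalently, each functor $\Proj(A_x)\to\Proj(B_x)$ is full, is essentially surjective, and reflects isomorphisms. Hence nilpotent quotients are closed under composition and send frames to frames. We consider three presheaves on $\Cart$,
\[
\Alg\longrightarrow\cM\longrightarrow\cN .
\]
In each of them the objects are the K-locally trivial algebra families. The morphisms are the algebra isomorphisms in $\Alg$, the Morita equivalences in $\cM$, and the nilpotent quotients in $\cN$. We write $\cN_m(U)$ for the 2-groupoid of chains $A^0\to\dots\to A^m$ in $\cN(U)$, so that $\cN_0=\cM$.

\subsection{Classifying spaces}\label{sec:spaces}

The \emph{classifying space} $\Pi Y$ of a presheaf of spaces $Y$ on $\Cart$ is its homotopy colimit. For a presheaf of $\infty$-categories we first form the objectwise realization $U\mapsto|Y(U)|$. We use the following facts.
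\begin{enumerate}
\item[(P1)] $\Pi$ preserves colimits and finite products, and $\Pi\R\simeq *$. So a smooth homotopy $\R\times Y\to Y'$ induces a homotopy.
\item[(P2)] A map that is an equivalence on all stalks, at all points of all $U\in\Cart$, induces an equivalence on $\Pi$. Indeed, it becomes an equivalence after stackification \cite[App.~A]{ADH}, and $\Pi$ is left adjoint to a functor with values in stacks \cite[\S1]{BBP}.
\item[(P3)] Concordance classes of sections of the stackification of $Y$ over a manifold $X$ correspond bijectively to $[X,\Pi Y]$ \cite[Thm.~1.1]{BBP}. A concordance is a section over $X\times\R$.
\item[(P4)] The realization of the total category of a cartesian fibration is the homotopy colimit of the realizations of its fibres \cite[\S3.3.4]{Lu}. In particular, a cartesian fibration with contractible fibres induces an equivalence of realizations.
\end{enumerate}
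If $Y$ is symmetric monoidal under $\oplus$, we write $K(Y)$ for the connective spectrum obtained by group completing $\Pi Y$.

\begin{definition}[2-vector bundle]
A \emph{K-locally trivial 2-vector bundle} over a manifold $X$ is a section of the stackification of $\cM$. A \emph{nilpotent quotient} of such bundles is a section of the stackification of $\cN_1$.
\end{definition}

As in \cite{KLW2}, such a bundle consists of algebra families over the members of an open cover, invertible bimodules over double intersections, and coherent invertible intertwiners over triple intersections. The presheaf $\Alg$ is already a stack. Its sections over $X$ are the K-locally trivial algebra families over $X$.

Let $\Vect$ be the topological rig category of finite-dimensional complex vector spaces and isomorphisms. Then $\Pi G_n$ is the monoid $|\GL_n(\Vect)|$ of weakly invertible matrices, so
\[
\Pi\cW\simeq\coprod_{n\geq0}|B\GL_n(\Vect)|
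\]
is the classifying space of the 2-vector bundles of \cite{BDR}. Additive group completion maps it to $\coprod_nB\GL_n(ku)$, which classifies bundles of finitely generated free $ku$-modules.

\begin{theorem}[{\cite[Thm.~1.1]{BDRR}, \cite{Os}}]\label{thm:bdrr}
The maps $|B\GL_n(\Vect)|\to B\GL_n(ku)$ become an equivalence in the colimit over $n$, and they induce an equivalence of spectra $K(\cW)\simeq K(ku)$.
\end{theorem}

\section{The classification of K-locally trivial 2-vector bundles}\label{sec:class}

\subsection{Cartan forms}

\begin{definition}[Cartan form]
A \emph{Cartan form} on a split family $S$ is a vector bundle $C$ with an $S$-$S$-bimodule structure, together with a fibrewise injective intertwiner $S\to C$, its \emph{unit}. We write $\Cf(S)$ for the category of Cartan forms and surjective, unit-preserving intertwiners.
\end{definition}

Equivalently, $C$ is a bilinear functor from $\Proj(S)^{\mathrm{op}}\times\Proj(S)$ to vector bundles, with a natural fibrewise injective map from $h_S:=\Hom_S(-,-)$. A faithful 1-morphism $F:S'\to S$ therefore gives a Cartan form $F^*C=C(F-,F-)$ on $S'$. A frame $\varphi:S\to A$ gives the Cartan form $\varphi^*h_A=\Hom_A(\varphi-,\varphi-)$.

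Let $\Cf_m(S)$ be the groupoid of chains $C^0\to\dots\to C^m$ in $\Cf(S)$. Let $\cC_m\to\cW$ be the right fibration with these fibres. Thus a morphism $(S,C)\to(S',C')$ in $\cC_0$ is a weakly invertible $F:S\to S'$ together with an isomorphism $C\cong F^*C'$.

Let $\cD_m(U)$ be the category of diagrams
\[
S\xrightarrow{\ \varphi\ }A^0\to\dots\to A^m
\]
consisting of a frame followed by nilpotent quotients. Its morphisms are the maps of diagrams that are weakly invertible on $S$ and equivalences on each $A^i$. The functor $\cD_m\to\cW$ that remembers $S$ is a right fibration, with pullback $\varphi\mapsto\varphi F$. Forgetting the frame, and taking its Cartan forms in all the $A^i$, gives functors
\begin{equation}\label{eq:zigzag}
\cN_m\longleftarrow\cD_m\longrightarrow\cC_m .
\end{equation}
They are natural in $[m]$ and compatible with direct sums.

\begin{theorem}\label{thm:class}
Both functors in \eqref{eq:zigzag} induce equivalences of classifying spaces. In particular, concordance classes of K-locally trivial 2-vector bundles of rank $n$ over a manifold $X$ correspond bijectively to homotopy classes of maps from $X$ to the bar construction
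\[
B\bigl(\Pi\Cf_0(\C^n),\,|\GL_n(\Vect)|,\,*\bigr),
\qquad\text{where}\qquad
\Pi\Cf_0(\C^n)\simeq\Bigl(\coprod_{r\geq0}BU(r)\Bigr)^{n^2}.
\]
\end{theorem}

The two functors are treated in Propositions~\ref{prop:frames} and \ref{prop:rees}. The last statement then follows from (P3).

\subsection{The category of frames}

Let $\Fr(A)$ be the category of frames of $A$. A morphism $\varphi\to\varphi'$ is a matrix $F$ with an isomorphism $\varphi'F\cong\varphi$, and such an $F$ is automatically weakly invertible. Writing $\varphi=(P_j)$ and $\varphi'=(P'_i)$, a morphism is, up to unique isomorphism, a collection of subbundles
\begin{equation}\label{eq:sub}
F_{ij}\subset\Hom_A(P'_i,P_j)
\quad\text{such that each evaluation}\quad
\bigoplus_iF_{ij}\otimes P'_i\to P_j
\end{equation}
is an isomorphism. Hence $\Fr(A)$ is an ordinary category. Its morphisms $\varphi\to\varphi'$ are the sections of an open subset $H(\varphi,\varphi')$ of a bundle of products of Grassmannians. We use the same notation when $\varphi'=\varphi^x$.

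\begin{lemma}\label{lem:minimal}
Let $\varphi=(P_j)$ be a frame of $A$ near $x$, and let $\varphi^x=(P'_i)$. Let $R_{ij}\subset\Hom_{A_x}(P'_{i,x},P_{j,x})$ be the subspace of maps with image in the radical of $P_{j,x}$. Then the fibre of $H(\varphi,\varphi^x)$ over $x$ consists of all collections of complements to the $R_{ij}$. Moreover, $\varphi^x$ is a frame near $x$.
\end{lemma}

\begin{proof}
The quotient by $R_{ij}$ is the multiplicity space of the $i$-th simple module in $P_{j,x}/\mathrm{rad}$. A map of projective modules is invertible if and only if it is invertible modulo the radical. This proves the first claim.

Since $H(\varphi,\varphi^x)$ is open and its fibre over $x$ is non-empty, it has a local section. Thus $\varphi^xF\cong\varphi$ near $x$ for some $F$. Evaluating at $x$ shows that $F$ is weakly invertible, and then $\varphi^x$ is a frame wherever this isomorphism is defined.
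\end{proof}

So $\varphi^x$ is terminal up to a contractible choice, but only at the point $x$. The following criterion is suited to this situation. It is a relative version of the concordance resolution of \cite{BBP}.

\begin{lemma}\label{lem:criterion}
Let $Y\to Y'$ be a map of presheaves of spaces. For $y\in Y'(U)$ and $x\in U$ put
\[
Z_k=\operatorname*{colim}_{U',W}\ \operatorname{fib}_{\mathrm{pr}^*y}\bigl(Y(U'\times W)\to Y'(U'\times W)\bigr).
\]
Here $U'$ runs over the open balls around $x$, and $W$ over the convex open neighbourhoods of the compact simplex $\Delta^k$ in its affine span. If $|Z_\bullet|$ is contractible for all $U$, $y$ and $x$, then $\Pi Y\to\Pi Y'$ is an equivalence.
\end{lemma}

\begin{proof}
Put $Y_W(U)=Y(U\times W)\times_{Y'(U\times W)}Y'(U)$. Pullback along the projection is a map $c:Y\to Y_W$, and restriction to a point $w_0\in W$ is a retraction $r$. Choose a smooth $\lambda:\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. For $\tau:U\to\R$, pull back along
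\[
(u,w)\mapsto\bigl(u,\ w_0+\lambda(\tau(u))(w-w_0)\bigr).
\]
This defines a smooth homotopy from $cr$ to the identity, so $\Pi c$ is an equivalence.

Let $Y_k$ be the filtered colimit of the $Y_W$ over the neighbourhoods of $\Delta^k$. The $Y_k$ form a simplicial presheaf over $Y'$, and $\Pi Y\simeq\Pi|Y_\bullet|$ by (P1). On stalks at $x$, the fibre of $|Y_\bullet|\to Y'$ over the germ of $y$ is $|Z_\bullet|$. Now (P2) applies.
\end{proof}

\begin{proposition}\label{prop:frames}
The map $\Pi\cD_m\to\Pi\cN_m$ is an equivalence.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion}. Since $\cN_m(U)$ is a 2-groupoid, the fibre of $|\cD_m(U)|\to\cN_m(U)$ over a chain starting with $A$ is $|\Fr(A)|$. Thus $Z_k$ is the realization of the category of germs along $\{x\}\times\Delta^k$ of frames of $\mathrm{pr}^*A$.

Each such frame is isomorphic to the pullback of a frame of $A$. Indeed, a projective module is the image of an idempotent matrix $e$ over $\mathrm{pr}^*A$. Solving $\dot g=[\dot e,e]g$ along the rays from a point of $W$ conjugates $e$ to a matrix that does not depend on $W$.

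It follows that $|Z_\bullet|$ is the classifying space of the following simplicially enriched category. Its objects are the germs at $x$ of frames of $A$. The $k$-simplices of the space of maps $\varphi\to\varphi'$ are the germs along $\{x\}\times\Delta^k$ of sections of $\mathrm{pr}^*H(\varphi,\varphi')$. Composition is given by composing the subbundles \eqref{eq:sub}.

By Lemma~\ref{lem:minimal} and K-local triviality, $\varphi^x$ is an object. It suffices to show that the space of maps $\varphi\to\varphi^x$ is contractible for every $\varphi$. Extend the subspaces $R_{ij}$ to subbundles near $x$, and let $H'$ be the affine bundle of their complements. Both $H'$ and $H(\varphi,\varphi^x)$ are open in the bundle of Grassmannians, and they have the same fibre over $x$. Hence they have the same germs of sections along $\{x\}\times\Delta^k$.

After trivializing $H'$, the mapping space is therefore a finite power of the simplicial ring $\mathcal O_\bullet$ of germs of smooth functions along $\{x\}\times\Delta^\bullet$. A coordinate function on $\Delta^1$ joins $0$ and $1$. So $\pi_0\mathcal O_\bullet$ is the zero ring, and all homotopy groups of $\mathcal O_\bullet$ vanish because they are modules over it.
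\end{proof}

\subsection{Degeneration to square-zero extensions}\label{sec:rees}

For later use, let $\cW^g$ be the category of pairs $(S,Q)$ with $Q\in\Proj(S)$ a generator. Its morphisms are weakly invertible matrices $F$ with an isomorphism $FQ\cong Q'$. For any $\mathcal X$ over $\cW$ we put $\mathcal X^g=\mathcal X\times_\cW\cW^g$.

\begin{proposition}\label{prop:rees}
The maps $\Pi\cD_m\to\Pi\cC_m$ and $\Pi\cD^g_m\to\Pi\cC^g_m$ are equivalences.
\end{proposition}

\begin{proof}
Fix $S=\C^n$, and let $\cD_m(S)$ be the fibre of $\cD_m$ over $S$. Since $\varphi(S)$ is a generator, we may replace each $A^i$ by the endomorphism family $B^i$ of the image of $\varphi(S)$. By Morita theory, this identifies $\cD_m(S)$ with the groupoid of chains of algebra homomorphisms
\[
S\to B^0\to\dots\to B^m
\]
in which the first is a frame and the others are surjective with nilpotent kernels. The map $\cD_m(S)\to\Cf_m(S)$ forgets the multiplications.

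Let $\mathrm{Bi}_m(S)$ be the groupoid of chains of $m$ surjections of $S$-$S$-bimodule bundles. The map $\cD_m(S)\to\mathrm{Bi}_m(S)$ given by $B^i\mapsto B^i/S$ has the section $N^i\mapsto S\ltimes N^i$. The Rees construction of Example~\ref{ex:rees} is functorial for homomorphisms under $S$ and commutes with pullback. The chain $B^\bullet_\tau$ satisfies the above conditions, as one checks in each fibre: it is isomorphic to $B^\bullet_x$ if $\tau(x)\neq0$, and to $S\ltimes(B^\bullet_x/S)$ otherwise. Hence $(\tau,B^\bullet)\mapsto B^\bullet_\tau$ is a smooth homotopy
\[
\R\times\cD_m(S)\to\cD_m(S)
\]
from $B^\bullet\mapsto S\ltimes(B^\bullet/S)$ to the identity. Thus $\Pi\cD_m(S)\simeq\Pi\mathrm{Bi}_m(S)$.

The same argument with the bimodules $S[t]+tC[t]$ gives $\Pi\Cf_m(S)\simeq\Pi\mathrm{Bi}_m(S)$. Consequently $\Pi\cD_m(S)\to\Pi\Cf_m(S)$ is an equivalence. Note that $\mathrm{Bi}_0(S)$ is the groupoid of $n^2$-tuples of vector bundles, which gives the formula for $\Pi\Cf_0(\C^n)$ in Theorem~\ref{thm:class}.

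Finally, the rank $n$ parts of $|\cD_m|$ and $|\cC_m|$ are bar constructions, with $k$-simplices $\cD_m(S)\times G_n^k$ and $\Cf_m(S)\times G_n^k$. For $\cD_m^g$ and $\cC_m^g$ there is one more factor, the groupoid of generators of $\Proj(S)$. Both claims now follow from (P1).
\end{proof}

\subsection{Dividing by nilpotent ideals}

The maps $\Pi\cN_m\simeq\Pi\cC_m\to\Pi\cW$ are natural in $[m]$. They assemble to a map of $E_\infty$-spaces
\[
\kappa:\Pi\cN\longrightarrow\Pi\cW .
\]
We use the same letter for its restrictions to $\Pi\cM$ and $\Pi\Alg$. The $ku$-module that $\kappa$ assigns to a single algebra is free on its indecomposable projective modules, so we call $\kappa$ the \emph{fibrewise K-theory}.

\begin{theorem}\label{thm:main}
Fibrewise K-theory is an equivalence
\[
\Pi\cN\simeq\coprod_{n\geq0}|B\GL_n(\Vect)| ,
\]
and it induces an equivalence of spectra $K(\cN)\simeq K(ku)$.
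\end{theorem}

\begin{proof}
By Theorem~\ref{thm:class} and (P1) we have $\Pi\cN\simeq\operatorname{colim}_m\Pi\cN_m\simeq\Pi(\operatorname{colim}_m|\cC_m|)$. For fixed $U$, (P4) gives
\[
\operatorname*{colim}_m|\cC_m(U)|
\simeq\operatorname*{colim}_{S\in\cW(U)^{\mathrm{op}}}\ \operatorname*{colim}_m\Cf_m(S)
\simeq\operatorname*{colim}_{S\in\cW(U)^{\mathrm{op}}}|\Cf(S)| .
\]
Give $C\oplus h_S$ the diagonal unit. The projections $C\leftarrow C\oplus h_S\to h_S$ are morphisms of $\Cf(S)$, natural in $C$. So $|\Cf(S)|$ is contractible, and the last colimit is $|\cW(U)|$. The statement about spectra follows from Theorem~\ref{thm:bdrr}.
\end{proof}

\begin{remark}
The bilinear form $\dim\Hom$ on $K_0(A_x)$ is constant in any frame, so it is a concordance invariant. It distinguishes $\C$ from $\C[\epsilon]/(\epsilon^2)$. Hence $\kappa$ is not an equivalence on $\Pi\cM$.
\end{remark}

\section{Realization by algebra families}\label{sec:real}

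A section of the stackification of $|\cN|$ may involve nilpotent quotients in its gluing data. In this section we show that, after adding a trivial summand, no gluing data are needed at all. The problem is to find a Cartan form and a generator that are compatible with given transition matrices. The idea is to add a trivial summand $\C$ and to pass to a new basis, each member of which contains a non-zero multiple of it.

\subsection{Stabilization}

Let $\Fin$ be the groupoid of finite sets. An object of $\cE(U)$ is a finite set $I$ together with a diagram of split families
\[
\C^I\xrightarrow{\ \iota\ }T\xrightarrow{\ \pi\ }\C^I
\]
and an isomorphism $\pi\iota\cong\mathrm{id}$, where $\iota$ is the inclusion of a direct summand and $\pi$ is faithful. Morphisms are the maps of such diagrams that come from a bijection of $I$ and are weakly invertible on $T$. We regard $\cE$ as lying over $\cW$ by means of $T$.

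Let $p:T\to S$ be the quotient by $\C^I$. Then $T=S\oplus\C^I$ and $\pi=(L,1)$ for a faithful $L:S\to\C^I$. Suppressing the bijection, a morphism $(S,L)\to(S',L')$ is a matrix
\[
\begin{pmatrix}F&0\\G&1\end{pmatrix},
\quad\text{with $F$ weakly invertible, and an isomorphism}\quad L'F\oplus G\cong L .
\]
The natural 1-morphism $(p,\pi):T\to S\oplus\C^I$ is unitriangular, hence weakly invertible. So there is a homotopy of $E_\infty$-maps
\begin{equation}\label{eq:unitri}
T\simeq S\oplus\C^I:\ \Pi\cE\to\Pi\cW .
\end{equation}

An object of $\cE^g$ carries in addition a generator $(Q,N)$ of $\Proj(S\oplus\C^I)$. Let $\Fin^g$ be the groupoid of pairs $(I,D)$ with $D$ a generator of $\Proj(\C^I)$. We have symmetric monoidal functors
\begin{align*}
q&:\cE\to\cW\times\Fin, & (S,I,L)&\mapsto(S;\,I),\\
q^g&:\cE^g\to\cW^g\times\Fin^g, & (S,I,L,Q,N)&\mapsto(S,Q;\ I,LQ\oplus N).
\end{align*}
Let $t_d\in\cE^g$ be the object with $S=0$, $I=\{*\}$ and $N=\C^d$.

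\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[(a)] The functor $q$ is a cartesian fibration, and its fibres over $I\neq\emptyset$ are contractible.
\item[(b)] The functor $q^g$ induces an equivalence between the mapping telescopes of classifying spaces formed by successively adding $t_1,t_2,t_3,\dots$ and their images.
\item[(c)] Both functors induce equivalences of K-theory spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
The description of the morphisms shows that those with $G=0$ are cartesian, for both functors. The pullback along $F$ replaces $L'$ by $L'F$ and leaves $N'$ unchanged.

(a) The fibre over $(S;I)$ has as objects the faithful $L:S\to\C^I$. A morphism $L\to L'$ is a decomposition $L'\oplus G\cong L$. If $I\neq\emptyset$, there is an object $L_0$, and the natural morphisms $L\leftarrow L\oplus L_0\to L_0$ contract the fibre.

(b) The fibre $\Psi$ over $(S,Q;I,D)$ has as objects the pairs $(L,N)$ with an isomorphism $LQ\oplus N\cong D$. A morphism consists of decompositions $L'\oplus G\cong L$ and $GQ\oplus N\cong N'$ that are compatible with the isomorphisms to $D$. Adding $t_d$ maps $\Psi$ to the fibre $\Psi'$ over $(S,Q;\,I\sqcup\{*\},(D,\C^d))$, by $(L,N)\mapsto((L,0),(N,\C^d))$.

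Let $L_0:S\to\C$ be the matrix whose entries are all trivial line bundles. Suppose that $d$ exceeds the rank of $L_0Q$. Vector bundles over $U$ are trivial, so there is an isomorphism $L_0Q\oplus N_0\cong\C^d$ with $N_0\neq0$. In $\Psi'$ we then have natural morphisms
\[
\bigl((L,0),(N,\C^d)\bigr)\longleftarrow\bigl((L,L_0),(N,N_0)\bigr)\longrightarrow\bigl((0,L_0),(D,N_0)\bigr),
\]
with $G=(0,L_0)$ and $G=(L,0)$ respectively. The object on the right does not depend on $(L,N)$. So $\Psi'$ is non-empty and $|\Psi|\to|\Psi'|$ is null-homotopic, for all large $d$. Hence the colimit of the fibrations $q^g$ has contractible fibres, and (P4) and (P1) give the claim.

(c) By the group completion theorem \cite{MS}, the homology of $\Omega^\infty K(\cE^g)$ is the localization of $H_*(\Pi\cE^g)$ at $\pi_0\Pi\cE^g$. This is also the localization of the homology of the telescope. The same holds for the target of $q^g$, since by (b) each of its components lies in the image after adding finitely many $t_d$. So $q^g$ induces a homology isomorphism of infinite loop spaces, and hence an equivalence. For $q$ we argue in the same way, using (a) and repeatedly adding the object with $S=0$ and $I=\{*\}$.
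\end{proof}

\subsection{Globally defined families}

\begin{theorem}\label{thm:split}
The map of spectra $\kappa:K(\Alg)\to K(ku)$ has a section. In particular, $K(ku)$ is a direct summand of $K(\Alg)$ and of $K(\cM)$.
\end{theorem}

\begin{theorem}\label{thm:real}
Let $X$ be a compact manifold, and let $e$ be a map from $X$ to $|B\GL_n(\Vect)|$ or to $B\GL_n(ku)$. Then there is a K-locally trivial algebra family $A$ over $X$ whose fibrewise K-theory is the sum of $e$ and a trivial bundle.
\end{theorem}

\begin{proof}[Proof of both theorems]
We first produce generators. Transposition of matrices is an equivalence $\cW^{\mathrm{op}}\to\cW$, and it induces a self-equivalence $\theta$ of the $E_\infty$-space $\Pi\cW$. For an object of $\cE$, the transpose $\pi^t:\C^I\to T$ has no zero row, so $\pi^t(\C^I)$ is a generator. A morphism $\tilde F:T\to T'$ in $\cE$ comes with an isomorphism $\pi'\tilde F\cong\pi$, and hence $\tilde F^t(\pi')^t\cong\pi^t$. We obtain a functor $\cE^{\mathrm{op}}\to\cW^g$, and thus an $E_\infty$-map
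\[
a:\Pi\cE\to\Pi\cW^g .
\]
By \eqref{eq:unitri}, its composite with $\Pi\cW^g\to\Pi\cW$ is $\theta(S\oplus\C^I)$.

Next we produce algebras. Since $\pi$ is faithful and is preserved by morphisms, the Cartan form $\pi^*h_{\C^I}$ on $T$ defines a functor $\cE\to\cC_0$ over $\cW$. There is also a functor $\cD_0^g\to\Alg$ that sends $(A,\varphi,Q)$ to $\End_A(\varphi Q)$. Proposition~\ref{prop:rees} allows us to form the $E_\infty$-map
\[
b:\Pi\cE^g\to\Pi\cC_0^g\simeq\Pi\cD_0^g\to\Pi\Alg .
\]
The generator $\varphi Q$ is a natural Morita equivalence between $\End_A(\varphi Q)$ and $A$. By the definition of $\kappa$ and by \eqref{eq:unitri}, it follows that $\kappa b\simeq T\simeq S\oplus\C^I$.

By Lemma~\ref{lem:stab}(c), $K(\cW^g)$ is a summand of $K(\cE^g)$, and on this summand $\kappa b$ is the forgetful map $K(\cW^g)\to K(\cW)$. Likewise $K(\cW)$ is a summand of $K(\cE)$, and on it the composite of $a$ with the forgetful map is the equivalence $\theta$. So $\kappa:K(\Alg)\to K(\cW)$ has a section. With Theorem~\ref{thm:bdrr}, this proves Theorem~\ref{thm:split}.

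For Theorem~\ref{thm:real}, note that $X$ is homotopy equivalent to a finite complex. By Theorem~\ref{thm:bdrr} we may assume that $e$ maps to $\Pi\cW$. By Lemma~\ref{lem:stab}(a), the map $(\theta^{-1}e;\{*\})$ lifts to $\Pi\cE$. Applying $a$ gives a lift $e':X\to\Pi\cW^g$ of $e\oplus1$. By Lemma~\ref{lem:stab}(b) and finiteness, the map $(e';I,D)$ lifts to $\Pi\cE^g$ for some constant $(I,D)$. Applying $b$ gives a map $X\to\Pi\Alg$ with fibrewise K-theory $e\oplus1\oplus\C^I$. Since $\Alg$ is a stack, (P3) shows that this map classifies an algebra family over $X$.
\end{proof}

\begin{example}\label{ex:sphere}
Every locally trivial algebra bundle over $S^3$ is trivial, because $\pi_2$ of a Lie group vanishes. Here is a K-locally trivial family that is not.

Over $S^2$ choose decompositions of trivial bundles $\C^3=F_{11}\oplus F_{12}$ and $\C^2=F_{21}\oplus F_{22}$ with
\[
\operatorname{rk}F=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
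c_1(F)=\begin{pmatrix}2&-2\\-3&3\end{pmatrix}.
\]
Let $B$ be the constant family $M_3(\C)\oplus M_2(\C)$, and let $e_j\in B$ be the projection onto $F_{1j}\oplus F_{2j}$. The $e_j$ span a subalgebra $S=\C^2$. The modules $e_jB$ form a frame, which is the composite of $F$ with the constant frame of simple modules.

All components of the bimodule $B/S$ have vanishing first Chern class. This is clear on the diagonal, and $c_1(e_1Be_2)=(2+4)-(3+3)=0=c_1(e_2Be_1)$. So these bundles are trivial, and $S\ltimes(B/S)$ is a constant family. The Rees family over $S^2\times[0,1]$, with $\tau$ equal to $0$ near one end and to $1$ near the other, can therefore be closed off by two discs. The result is a family of $13$-dimensional algebras over $S^3$.

The two frames and the morphism $F$ between them lift this family to the stackification of $|\cD_0|$. So its fibrewise K-theory has clutching function $F$. Let $\xi\in\tilde K(S^2)$ be the generator with $c_1(\xi)=1$. Then
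\[
\det F=(2+2\xi)(1+3\xi)-(1-2\xi)(1-3\xi)=1+13\,\xi .
\]
This is the clutching function of the gerbe with Dixmier--Douady class $13$. In particular, the K-theory bundle has infinite order in $\pi_3B\GL(ku)$.
\end{example}

\subsection{The Grothendieck group of a manifold}

For a connected manifold $X$, let $\mathrm{Gr}(X)$ be the abelian group generated by the K-locally trivial 2-vector bundles over $X$, subject to two relations. First, $[\cV\oplus\cV']=[\cV]+[\cV']$. Second, $[\cV]=[\cV']$ if $\cV'$ is concordant to $\cV$ or is a nilpotent quotient of $\cV$.

\begin{theorem}\label{thm:groth}
Fibrewise K-theory is an isomorphism from $\mathrm{Gr}(X)$ to the Grothendieck group of the monoid $[X,\coprod_n|B\GL_n(\Vect)|]$. If $X$ is compact, this is the Grothendieck group of bundles of finitely generated free $ku$-modules, and it is generated by globally defined algebra families.
\end{theorem}

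\begin{proof}
The map is well defined because $\kappa$ factors through $\Pi\cN$. Let $\cE_*$ be the fibre of $\cE$ over $I=\{*\}$. By Lemma~\ref{lem:stab}(a), the functor $S:\cE_*\to\cW$ is an equivalence on classifying spaces. The Cartan form $\pi^*h_\C$ thus defines a map
\[
\sigma:\Pi\cW\simeq\Pi\cE_*\to\Pi\cC_0\simeq\Pi\cM ,
\]
and $\kappa\sigma(e)\simeq e\oplus1$ by \eqref{eq:unitri}. With (P3), this proves surjectivity.

For injectivity we show that
\begin{equation}\label{eq:claim}
[\cV]+[\C]=[\sigma\kappa(\cV)]\quad\text{in }\mathrm{Gr}(X).
\end{equation}
Let $\mathcal G$ be the pullback of $S:\cE_*\to\cW$ along $\cC_0\to\cW$. Its objects are triples $(S,L,C)$ with $C$ a Cartan form on $S$. By Lemma~\ref{lem:stab}(a) and (P4), $\Pi\mathcal G\simeq\Pi\cC_0$.

With the diagonal unit, $p^*C\oplus\pi^*h_\C$ is a Cartan form on $T$, because $\pi$ is faithful. The projection
\[
p^*C\oplus\pi^*h_\C\longrightarrow\pi^*h_\C
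\]
therefore defines a functor $\mathcal G\to\cC_1$. The target of this projection gives the map $\sigma\kappa$. Its source is the pullback of the form $C\oplus h_\C$ on $S\oplus\C$ along the natural weakly invertible morphism $(p,\pi)$. So the source gives a map homotopic to $\cV\mapsto\cV\oplus\C$.

By Theorem~\ref{thm:class} for $m=1$ and (P3), there is thus a nilpotent quotient over $X$ whose source is concordant to $\cV\oplus\C$ and whose target is classified by $\sigma\kappa(\cV)$. This proves \eqref{eq:claim}.

Now suppose that $[\cV]-[\cV']$ maps to zero, so that $\kappa(\cV)\oplus e\simeq\kappa(\cV')\oplus e$ for some $e$. Then $\cV\oplus\sigma(e)$ and $\cV'\oplus\sigma(e)$ have homotopic fibrewise K-theory. By \eqref{eq:claim} they have the same class, and so $[\cV]=[\cV']$. The statements for compact $X$ follow from Theorems~\ref{thm:bdrr} and \ref{thm:real}.
\end{proof}

\section{Other notions of local triviality}\label{sec:other}

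We close by showing that the main result fails for both of the more obvious classes of families. Let $\cM^{\mathrm{lt}}\subset\cM$ be the full sub-presheaf of locally trivial algebra bundles. The ungraded complex 2-vector bundles of \cite{KLW2} are sections of its stackification.

\begin{proposition}\label{prop:rigid}
On $\Pi\cM^{\mathrm{lt}}$, fibrewise K-theory factors through $\coprod_n(K(\Z,3)^n)_{h\Sigma_n}$. In particular, it is trivial for every locally trivial 2-vector bundle over a sphere of dimension at least four.
\end{proposition}

\begin{proof}
The radicals of the fibres of a locally trivial bundle $A$ form a subbundle, and they are respected by Morita equivalences. Hence $A\to A/\mathrm{rad}$ is a natural nilpotent quotient, and $\kappa$ factors through the semisimple bundles. Over $U\in\Cart$, each of these is Morita equivalent to some $\C^n$. The self-equivalences of $\C^n$ are the monomial matrices of line bundles, so the classifying space is the one stated. Its homotopy groups vanish above degree three.
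\end{proof}

By \cite{AR}, the map $\pi_{2k+1}B\GL_1(ku)\to K_{2k+1}(ku)$ is rationally injective, and its source is $\Z$ for all $k\geq1$. So Theorem~\ref{thm:real} gives, on every odd sphere of dimension at least three, an algebra family whose class in $K_*(ku)$ has infinite order. From dimension five on, no locally trivial 2-vector bundle has this class.

\begin{proposition}\label{prop:flexible}
Let $\cM^{\mathrm{all}}$ be the presheaf of all non-zero algebra families and their Morita equivalences. Then $Z=\Pi\cM^{\mathrm{all}}$ is contractible.
\end{proposition}

\begin{proof}
Example~\ref{ex:rees} with $S=\C$ joins every algebra of dimension $d$ to $\C\ltimes\C^{d-1}$. So its component $[d]\in\pi_0Z$ depends only on $d$, and $[d]\oplus[d']=[d+d']$. The algebras $M_2(\C)$ and $M_3(\C)$ are Morita equivalent to $\C$, so $[1]=[4]=[9]$. It follows that $[d]=[d+3]$ for all $d\geq1$, hence $[1]=[9]=[3]$, and hence also $[d]=[d+2]$. Therefore $Z$ is connected.

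The tensor product makes $Z$ an H-space with unit $\C$, so we may ignore base points. On $\pi_kZ$, the commutative operation $\oplus$ has the form $(y,z)\mapsto\alpha(y)+\alpha(z)$ for an endomorphism $\alpha$. Associativity gives $\alpha^2=\alpha$. Moreover $y\oplus y\simeq y\otimes(\C\oplus\C)\simeq y$, because $\C\oplus\C$ lies in the component of the unit. This gives $2\alpha=1$. Thus $\alpha=2\alpha^2=2\alpha=1$, so $2=1$ on $\pi_kZ$, and $\pi_kZ=0$.
\end{proof}

\end{document}
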